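\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\argmin}{argmin}

\title{Minimizing movements along the Modica--Mortola functionals: the sharp time step and the critical motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the limit of the minimizing movement scheme along the Modica--Mortola functionals for every relation between the time step $\tau$ and the interface width $\eps$, in every dimension and for all times. If $\tau/\eps\to0$, the limit is the level set mean curvature flow, and this condition cannot be weakened. If $\tau/\eps\to\infty$, all interfaces vanish in the first step. If $\tau/\eps$ has a finite positive limit, the scheme converges to a new geometric evolution, which couples a nonlinear curvature law with nonlocal jumps. We prove that this evolution has a unique level set solution. Its interfaces are almost minimal boundaries at all times, so they have no singularities in dimension $n\le7$.
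\end{abstract}

{\small\tableofcontents}

\section{Introduction}

A minimizing movement scheme \cite{DG} along a $\Gamma$-converging family $\phi_\eps$ has two small parameters, and its limit depends on how they are coupled. Flei{\ss}ner \cite{Fl} gave an abstract condition on $\eps=\eps(\tau)$ under which the limit is a gradient flow of the $\Gamma$-limit, and showed that such choices exist in separable spaces. For a given family two questions remain:

\medskip
\textbf{Which couplings of $\eps$ and $\tau$ lead to the gradient flow of the limit functional, and which motions do the other couplings produce?}

\medskip
We answer both for the basic example of $\Gamma$-convergence.

\paragraph{The scheme}
On a flat torus $\T$ of dimension $n\ge2$, and for a double-well potential $W$, the functionals
\[
\phi_\eps(u)=\int_\T\Big(\frac\eps2|\nabla u|^2+\frac{W(u)}\eps\Big)dx
\]
$\Gamma$-converge to a multiple $c_0P$ of the perimeter \cite{MM,Mo}. The gradient flow of the perimeter is the mean curvature flow, and the matching distance for $\phi_\eps$ is $\sqrt\eps\,\|\cdot\|_{L^2}$. The scheme is therefore
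\begin{equation}\label{eq:scheme}
u^k\in\argmin_{u\in H^1(\T)}\Big\{\phi_\eps(u)+\frac{\eps}{2\tau}\int_\T|u-u^{k-1}|^2dx\Big\},\qquad k\ge1 .
\end{equation}
This is the implicit Euler scheme for the Allen--Cahn equation, with each step solved by global minimization. For $\tau\gg\eps^2$ the problem \eqref{eq:scheme} is not convex and may have several solutions.

\paragraph{Earlier work}
\textbf{1) Abstract criteria.} The results of \cite{Fl,BCGS} are discrete relatives of the Sandier--Serfaty method \cite{SS}. They need a limit distance, also in the version with $\eps$-dependent distances outlined in \cite[Section 9]{Fl}. In \eqref{eq:scheme} the distance between any two states tends to zero, so these criteria do not apply.

\textbf{2) The Allen--Cahn equation.} In continuous time, convergence to mean curvature flow past singularities is due to Evans, Soner and Souganidis \cite{ESS} and to Ilmanen \cite{Il}. The convergence theorems for time discretizations of Nochetto and Verdi \cite{NV} and of Feng and Prohl \cite{FP} use steps of order at most $\eps^2$. The minimization \eqref{eq:scheme} with large steps is studied numerically in \cite{XLWB}. The closest work is that of Cheng, Li, Promislow and Wetton \cite{CLPW}. Their formal asymptotics single out steps of order $\eps$ for the implicit Euler method, and they give a rigorous result for radial interfaces. We know of no convergence theorem for general interfaces with $\tau\gg\eps^2$, and of no description of the limit for $\tau\sim\eps$.

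\textbf{3) Critical regimes.} New motions at a critical coupling are a main theme of Braides' book \cite{Br}. They were computed for lattice interfaces in \cite{BGN} and for one-dimensional oscillating energies in \cite{ABZ}.

\paragraph{Aim of the paper}
Let $\tau,\eps\to0$ with $\tau/\eps\to\gamma\in[0,\infty]$. Theorem \ref{thm:main} gives the following picture, for every choice of minimizers.
\begin{itemize}
\item If $\gamma=0$, the limit is the level set mean curvature flow. No nonstationary smooth mean curvature flow is obtained for $\gamma>0$ (Corollary \ref{cor:sharp}).
\item If $\gamma=\infty$, a single phase fills the torus after one step.
\item If $0<\gamma<\infty$, the outer normal velocity $V$ and the mean curvature $H$ (positive for balls) obey
\begin{equation}\label{eq:law}
g_\gamma(V)=-H,
\end{equation}
where $g_\gamma$ is odd and increasing with finite supremum $\Lambda=2/(c_0\gamma)$. In addition, the evolving set $E$ satisfies at all times
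\begin{equation}\label{eq:almost}
P(E)\le P(F)+\Lambda|E\triangle F|\qquad\text{for all }F\subset\T,
\end{equation}
and it jumps when this constraint would otherwise fail.
\end{itemize}
For $W(u)=\frac12(1-u^2)^2$ one has $\Lambda=3/(2\gamma)$ and
\[
g_\gamma(V)=\frac3{2\gamma}\Big(\coth(\gamma V)-\frac{\gamma V}{\sinh^2(\gamma V)}\Big)=V-\frac2{15}\gamma^2V^3+\dots
\]
The law \eqref{eq:law} does not determine the critical motion. For instance, a ball disappears at once when its radius reaches $n/\Lambda$, although its velocity is still finite. We give a notion of solution which includes the jumps and prove that it is unique. The result is a curvature flow with a built-in variational surgery, which tends to mean curvature flow as $\gamma\to0$.

\paragraph{Ideas of the proof}
The local law comes from barriers with a corrected profile, in the tradition of \cite{BSS,BS}. The main difficulty is to control the jumps, and the motion where $|H|$ is close to $\Lambda$ and the speed is unbounded. The key is a strict gain of curvature: if a set satisfies \eqref{eq:almost} for $F\subset E$, then its outer parallel sets have mean curvature bounded by a constant smaller than $\Lambda$. Such sets can therefore serve as obstacles, both for single jumps and for fast continuous motion. Since the time slices of one solution are obstacles for every other solution, this yields a comparison principle.

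\paragraph{Plan of the paper}
Section \ref{sec:prel} fixes the setting and Section \ref{sec:main} states the main theorem. Section \ref{sec:comp} contains the comparison results for the limit motion. Section \ref{sec:step} studies a single step of the scheme, and Section \ref{sec:limit} passes to the limit. Section \ref{sec:cons} gives consequences and an example.

\section{Preliminaries}\label{sec:prel}

Let $\T=\R^n/L\mathbb Z^n$ with $n\ge2$. We lift sets and functions periodically to $\R^n$ when convenient. For measurable $A\subset\T$ we write $u_A=2\chi_A-1$, and $\spt A$ is the set of points all of whose neighbourhoods meet $A$ in positive measure. For closed $D$ we put $d_D=\dist(\cdot,D)$ and $D_s=\{d_D<s\}$. The distance to the empty set is $+\infty$. The time slices of $K\subset\T\times[0,\infty)$ are denoted by $K(t)$.

\subsection{The potential and the velocity law}

We assume that $W\in C^3(\R)$ is nonnegative, vanishes exactly at $\pm1$, and satisfies $W''(\pm1)>0$. Fix $\vartheta\in(0,1)$ and $\mu>0$ such that $W''\ge\mu$ on $[-1,-1+\vartheta]\cup[1-\vartheta,1]$.

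Let $q$ solve $q'=\sqrt{2W(q)}$, $q(0)=0$. Then $q''=W'(q)$, $|q''|\le Cq'$, and $q(r)\to\pm1$ exponentially as $r\to\pm\infty$. Put $c_0=\int_\R q'^2$ and, for $\gamma\in[0,\infty)$,
\begin{equation}\label{eq:g}
g_\gamma(V)=\frac1{c_0}\int_0^V\!\!\int_\R q'(r)\,q'(r-\gamma s)\,dr\,ds,\qquad \Lambda=\frac2{c_0\gamma}\in(0,\infty].
\end{equation}
The function $g_\gamma$ is odd and strictly increasing, with supremum $\Lambda$. We have $g_0(V)=V$. For $\gamma>0$ and $V\ne0$ the Cauchy--Schwarz inequality gives $|g_\gamma(V)|<|V|$.

We use the Modica--Mortola theorem \cite{MM,Mo} in the following form. Sequences with values in $[-1,1]$ and bounded energies $\phi_\eps$ are relatively compact in $L^1$, with limits of the form $u_A$. Moreover $\phi_\eps$ $\Gamma$-converges in $L^1$ to $u_A\mapsto c_0P(A)$, with recovery sequences valued in $[-1,1]$.

\subsection{Discrete solutions}

A \emph{discrete solution} is a sequence $(u^k)_{k\ge0}$ satisfying \eqref{eq:scheme}, with $u^0:\T\to[-1,1]$ Lipschitz. We set $\bar u(\cdot,t)=u^k$ for $t\in((k-1)\tau,k\tau]$. A pair $(v,u)=(u^{k-1},u^k)$ is called a \emph{step}. Minimizers exist by the direct method. They take values in $[-1,1]$ by truncation, they are of class $C^2$, and
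\begin{equation}\label{eq:EL}
\frac{u-v}\tau-\Delta u+\frac{W'(u)}{\eps^2}=0 .
\end{equation}

The functions $-u^k$ form a discrete solution for the potential $W(-\,\cdot)$, which has the same $c_0$ and $g_\gamma$. Every result on the phase $-1$ thus applies to the phase $+1$ as well. We call this \emph{reflection}.

\subsection{Stable sets}

\begin{definition}
For $\gamma>0$, a closed set $D\subset\T$ is \emph{stable} if $D=\spt D$ and
\[
P(D)\le P(F)+\Lambda|D\setminus F|\qquad\text{for all measurable }F\subset D .
\]
For $\gamma=0$, every closed set is called stable.
\end{definition}

Translates of stable sets are stable. For $\gamma>0$ we need a relative version of this notion. Given a closed set $S$, let
\[
J_S(F)=P(F)-\Lambda\int_Fu_S\,dx,\qquad \cM(S)=\{A:\ J_S(A)\le J_S(F)\text{ for all }F\subset A\}.
\]
The class $\cM(S)$ increases with $S$. A stable set $D$ belongs to $\cM(D)$, and $\cM(\emptyset)$ consists of null sets.

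\begin{lemma}\label{lem:M}
Let $\gamma>0$. The class $\cM(S)$ is closed under $L^1$ limits and countable unions. If $A\in\cM(S)$ and $D=\spt A$, then $D$ is stable and $D_s\in\cM(\{d_S\le s\})$ for all $s>0$.
\end{lemma}

\begin{proof}
By submodularity of the perimeter, $A\in\cM(S)$ if and only if $J_S(A\cup F)\le J_S(F)$ for all $F$. This condition is preserved by finite unions and, by lower semicontinuity, by $L^1$ limits.

Next, $D_s$ agrees up to a null set with the union of the sets $A+z$ over rational $|z|<s$. Indeed, let $Z$ be the part of $D_s$ not covered. The continuous function $z\mapsto|Z\cap(A+z)|$ vanishes for $|z|<s$. Integrating in $z$ gives $\int_Z|A\cap B_s(x)|\,dx=0$, so $|Z|=0$. Hence $D_s\in\cM(\{d_S\le s\})$. Letting $s\downarrow0$ gives $D\in\cM(\T)$, and $\spt D=D$ because $|A\setminus D|=0$.
\end{proof}

\section{Main theorem}\label{sec:main}

\subsection{The limit motion}

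\begin{definition}\label{def:flow}
Let $\gamma\in[0,\infty)$. A closed set $K\subset\T\times[0,\infty)$ is a \emph{subflow} if it has the following properties.
\begin{itemize}
\item[\rm(F1)] Every slice $K(t)$ is stable.
\item[\rm(F2)] If $\varphi$ is smooth, $\varphi|_K$ has a local minimum at $(x,t)\in K$ with $t>0$, and $\nabla\varphi(x,t)\neq0$, then at this point
\[
g_\gamma\Big(\frac{\partial_t\varphi}{|\nabla\varphi|}\Big)\le\Div\frac{\nabla\varphi}{|\nabla\varphi|}.
\]
\item[\rm(F3)] For every $\delta>0$ there is $h>0$ such that, for all stable $D$ and all $0\le t\le t'\le t+h$,
\[
\dist(K(t'),D)\ge\dist(K(t),D)-\delta .
\]
\end{itemize}
A continuous function $U:\T\times[0,\infty)\to\R$ is a \emph{$\gamma$-flow} if $\{U\ge a\}$ and $\{U\le a\}$ are subflows for every $a\in\R$.
\end{definition}

Condition (F2) is the viscosity form of $g_\gamma(V)\le-H$. Condition (F1), applied to a set and its complement, is \eqref{eq:almost}; it forces jumps. Condition (F3) limits the jumps: a set cannot suddenly approach a stable set.

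For $\gamma=0$, let $U$ be the continuous viscosity solution of the level set mean curvature equation \cite{CGG,ES}. The characteristic functions of $\{U\ge a\}$ and $\{U\le a\}$ are viscosity subsolutions \cite{BSS}, which gives (F2). Comparison with shrinking spheres gives (F3). So $U$ is a $0$-flow.

\subsection{Statement}

\begin{theorem}\label{thm:main}
Let $f\in C(\T)$ and $\gamma\in[0,\infty)$.
\begin{itemize}
\item[\rm(i)] If $\gamma>0$, the functional $w\mapsto|Dw|(\T)+\Lambda\|w-f\|_{L^1}$ has a unique minimizer $\hat f$ in $BV(\T)$, and $\hat f$ is continuous. If $\gamma=0$, put $\hat f=f$. There is exactly one $\gamma$-flow $U_\gamma$ with $U_\gamma(\cdot,0)=\hat f$. In particular, $U_0$ is the level set mean curvature flow of $f$.
\item[\rm(ii)] Let $a\in\R$, and consider discrete solutions with $\tau,\eps\to0$, $\tau/\eps\to\gamma$ and
\begin{equation}\label{eq:data}
u^0=\pm1+o(\eps)\quad\text{locally uniformly in }\{\pm(f-a)>0\}.
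\end{equation}
Then
\[
\bar u=\pm1+O(\eps^2)\quad\text{locally uniformly in }\{\pm(U_\gamma-a)>0,\ t>0\}.
\]
\item[\rm(iii)] If instead $\tau,\eps\to0$ and $\tau/\eps\to\infty$, then $\sup_{k\ge1}\min_\pm\|u^k\mp1\|_{L^2}\to0$ for arbitrary initial data. If moreover $u^0\to u_E$ in $L^1$ with $|E|<|\T|/2$, then $\sup_{k\ge1}\|u^k+1\|_{L^2}\to0$.
\end{itemize}
\end{theorem}

\paragraph{Some comments}
No regularity of the initial interface and no bound on the initial energy are required. Condition \eqref{eq:data} holds for $u^0=q((f-a)/\eps)$ if $f$ is Lipschitz.

The set $\{U_\gamma=a\}$ has positive measure in space-time for at most countably many $a$. For all other levels, (ii) gives $\bar u\to\operatorname{sign}(U_\gamma-a)$ in $L^1_{\rm loc}$. No subsequence is taken.

The map $f\mapsto\hat f$ is the $L^1$ total variation model of Chan and Esedo\u{g}lu \cite{CE}. Here it describes the jump at the initial time.

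\section{Comparison results for the limit motion}\label{sec:comp}

We call a continuous function a \emph{$\kappa$-barrier} in an open set if every $C^2$ function $\varphi$ touching it from below at a point of this set satisfies $|\nabla\varphi|=1$ and $\Delta\varphi\le\kappa$ there.

\begin{lemma}[Gain of curvature]\label{lem:gain}
If $D\neq\emptyset$ is stable and $s>0$, then $d_D$ is a $\kappa_s$-barrier in $\{d_D>s\}$, where
\[
\kappa_s=\Big(\frac1\Lambda+\frac s{n-1}\Big)^{-1}<\Lambda .
\]
\end{lemma}

\begin{proof}
Let $\varphi$ touch $d_D$ from below at $x_0$, with $\ell=d_D(x_0)>s$. Let $y_0\in D$ be a nearest point, $\nu=(x_0-y_0)/\ell$ and $\Pi=I-\nu\otimes\nu$. Since $\varphi$ also touches $|\cdot-y_0|$ from below, $\nabla\varphi(x_0)=\nu$ and $D^2\varphi(x_0)\le\Pi/\ell$. This settles the case $\gamma=0$. It also shows $\Delta\varphi(x_0)\le m:=\tr(\Pi D^2\varphi(x_0))$.

Let $\gamma>0$ and $\alpha=\ell\Lambda/(n-1)$. Put
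\[
x(y)=x_0+(I+\alpha\Pi)(y-y_0),\qquad\psi(y)=\varphi(x(y))-|x(y)-y| .
\]
Then $\psi\le0$ on $D$ near $y_0$. At $y_0$ we have $\psi=0$, $\nabla\psi=\nu$ and
\[
\Div\frac{\nabla\psi}{|\nabla\psi|}=(1+\alpha)^2m-\frac{(n-1)\alpha^2}\ell=(1+\alpha)^2m-\alpha\Lambda .
\]
We claim that this number is at most $\Lambda$. This gives $m\le\Lambda/(1+\alpha)=\kappa_\ell\le\kappa_s$, as required.

Suppose the claim fails. Subtract a small multiple of $|y-y_0|^2$ from $\psi$. In a small ball $B$ around $y_0$, the field $\xi=\nabla\psi/|\nabla\psi|$ then satisfies $\Div\xi>\Lambda$, and $\psi<0$ on $D\cap\bar B\setminus\{y_0\}$. For small $c>0$ the set $Z=D\cap B\cap\{\psi>-c\}$ is compactly contained in $B$. It has positive measure because $y_0\in\spt D$. On $\{\psi=-c\}$ its outer normal is $-\xi$. For almost every small $c$ the divergence theorem therefore gives
\[
\Lambda|Z|<\int_Z\Div\xi\le P(D)-P(D\setminus Z),
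\]
which contradicts stability.
\end{proof}

The next lemma shows that ties between different minimizers of a jump cannot destroy a strict ordering.

\begin{lemma}[Strict comparison of jumps]\label{lem:strict}
Let $\gamma>0$, $A_1\in\cM(S_1)$ and $A_2\in\cM(S_2)$. Then
\[
\dist(\spt A_1,\spt A_2)\ge\dist(S_1,S_2).
\]
\end{lemma}

\begin{proof}
It suffices to prove that $|A_1\cap A_2|=0$ whenever $S_1$ and $S_2$ are disjoint and nonempty. By Lemma \ref{lem:M} this can then be applied to $A_2$ and $(\spt A_1)_s$ for every $s<\dist(S_1,S_2)$.

Let $D=\spt A_1$, which we may assume nonempty. Let $2s=\dist(S_1,S_2)$, $S=\{d_{S_1}\le s\}$ and $0<\sigma\le s$. Then $D_\sigma\in\cM(S)$. The inequality $P(X\setminus Y)+P(Y\setminus X)\le P(X)+P(Y)$ yields
\begin{multline*}
\big[J_S(D_\sigma\setminus A_2)-J_S(D_\sigma)\big]+\big[J_{S_2}(A_2\setminus D_\sigma)-J_{S_2}(A_2)\big]\\
\le\Lambda\int_{D_\sigma\cap A_2}(u_S+u_{S_2})=-2\Lambda\,\big|(D_\sigma\cap A_2)\setminus(S\cup S_2)\big| .
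\end{multline*}
Both brackets are nonnegative, so all terms vanish. Hence, up to null sets,
\begin{equation}\label{eq:gap}
D_s\cap A_2\subset S\cup S_2,\qquad\text{and}\qquad B:=A_2\setminus D_\sigma\in\cM(S_2).
\end{equation}

Choose a smooth $\zeta:\T\to[0,1]$ equal to $1$ near $S$ and to $0$ near $S_2$. Put $\varphi=\zeta\,(1-d_D/s)^+$. By \eqref{eq:gap}, $|\nabla\varphi|=-\nabla\varphi\cdot\nabla d_D$ almost everywhere on $B$. By Lemma \ref{lem:gain}, $\Delta d_D\le\kappa:=\kappa_{\sigma/2}$ in $\{d_D>\sigma/2\}$ in the viscosity sense, and hence in distributions. Mollifying $d_D$ and integrating by parts, we get
\[
\int_B|\nabla\varphi|\le\kappa\int_B\varphi+\int\varphi\,d|D\chi_B| .
\]
The function $w=(1-\varphi)\chi_B$ therefore satisfies $|Dw|(\T)\le P(B)+\kappa\int_B\varphi$.

On the other hand, for $0<t<1$ the set $\{w>t\}$ is obtained from $B$ by removing points outside $S_2$. Since $B\in\cM(S_2)$, we have $P(\{w>t\})\ge P(B)+\Lambda|B\setminus\{w>t\}|$. The coarea formula gives $|Dw|(\T)\ge P(B)+\Lambda\int_B\varphi$. As $\kappa<\Lambda$, we conclude that $\int_B\varphi=0$.

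Letting $\sigma\downarrow0$ shows that $A_2\cap S\cap(D_s\setminus D)$ is null. Let $Z=A_2\cap S\cap D$. By \eqref{eq:gap}, $A_2\setminus Z\subset(\T\setminus D_s)\cup S_2$ up to a null set, and this last set has positive distance from $Z$. Thus
\[
P(Z)+\Lambda|Z|=J_{S_2}(A_2)-J_{S_2}(A_2\setminus Z)\le0 .
\]
So $|Z|=0$, and $A_1\cap A_2\subset S_2$ up to a null set. By symmetry also $A_1\cap A_2\subset S_1$, and the intersection is null.
\end{proof}

\begin{theorem}[Avoidance]\label{thm:avoid}
Two subflows which are disjoint at time $0$ are disjoint.
\end{theorem}

\begin{proof}
Suppose that $K_1$ and $K_2$ first meet at a time $T>0$. Fix a number $\delta_0$ with $0<\delta_0<\dist(K_1(0),K_2(0))$.

\medskip\noindent\framebox{\textbf{Before time $T$}}
We claim that $\dist(K_1(t),K_2(t))\ge\delta_0$ for $t<T$. If not, there are $T'<T$ and $\eta>0$ such that, for every $\alpha>0$, the minimum of
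\[
\Psi=|x-y|+\frac\eta{T'-t}+\frac{(t-s)^2}\alpha
\]
over $(x,t)\in K_1$ and $(y,s)\in K_2$ with $t<T'$ is smaller than $\delta_0$. Here the sets are lifted to $\R^n$. As $\alpha\to0$ we have $t-s\to0$ at minimum points. By closedness and the choice of $\delta_0$ and $T'$, minimum points satisfy $t,s>0$ and $x\ne y$ for small $\alpha$. Fix such a point, and let $\Pi$ be the projection onto $(x-y)^\perp$.

Apply the theorem on sums \cite[Theorem 3.2]{CIL} to the zero functions on the locally compact sets $K_1$ and $K_2$. It gives limiting superjets with first order parts $D_{(x,t)}\Psi$ and $D_{(y,s)}\Psi$, whose second order parts form a block diagonal matrix bounded above by $D^2\Psi+(D^2\Psi)^2$. The matrix $D^2\Psi$ annihilates simultaneous translations of $x$ and $y$. So the spatial blocks $X,Y$ of the two jets satisfy $X+Y\le0$. Condition (F2) extends to limiting jets by continuity, and the spatial gradients are unit vectors. Hence
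\[
g_\gamma(\partial_t\Psi)+g_\gamma(\partial_s\Psi)\le\tr\big(\Pi(X+Y)\big)\le0 .
\]
This is impossible, because $\partial_t\Psi+\partial_s\Psi>0$ and $g_\gamma$ is odd and strictly increasing.

\medskip\noindent\framebox{\textbf{At time $T$}}
Take $h$ from (F3) for both subflows with $\delta=\delta_0/3$, and take $t<T$ with $T-t\le h$. Since $K_2(t)$ is stable, $\dist(K_1(T),K_2(t))\ge2\delta_0/3$. Since $K_1(T)$ is stable, $\dist(K_2(T),K_1(T))\ge\delta_0/3$. This contradicts the choice of $T$.
\end{proof}

\section{One step of the scheme}\label{sec:step}

In this section and the next, we consider sequences $(\tau_i,\eps_i)\to0$ with $\tau_i/\eps_i\to\gamma\in[0,\infty)$. We omit the index $i$, and ``eventually'' means for all large $i$. We write $y^k=u^k+1\in[0,2]$.

\subsection{Barriers}

\begin{lemma}\label{lem:barrier}
Let $g_\gamma(V)>\kappa$. There are $b,c>0$ and, eventually, functions $Q=Q_\eps\in C^2(\R)$ with $Q'>0$ and
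\begin{equation}\label{eq:Q}
|Q(\pm r)-(\pm1+b\eps)|\le Ce^{-cr}\qquad(r\ge0),
\end{equation}
which have the following property. Let $\Omega\subset\T$ be open, let $d\in C(\bar\Omega)$ be a $\kappa$-barrier in $\Omega$, and let $(v,u)$ be a step. If
\[
v\le Q\Big(\frac{d-V\tau}\eps\Big)\text{ in }\Omega,\qquad u<Q\Big(\frac d\eps\Big)\text{ on }\partial\Omega,
\]
then $u<Q(d/\eps)$ in $\bar\Omega$.
\end{lemma}

\begin{proof}
\framebox{\textbf{The profile}}
Let $\rho(r)=\int_0^Vq'(r-\gamma s)\,ds-\kappa q'(r)$. Then $\rho\to0$ at infinity, and $2\beta:=\int\rho q'=c_0(g_\gamma(V)-\kappa)>0$. Fix $b>0$ with $b\max_{[-1,1]}|W''|\le\beta/4$.

Let $\zeta:\R\to[0,1]$ be a compactly supported cutoff equal to $1$ on $[-R,R]$. Put $\beta_R=\int\zeta\rho q'/\int\zeta q'$ and $\omega=\zeta\,(\beta_R-\rho)$, so that $\int\omega q'=0$. Take $R$ so large that $\beta_R\ge\beta/2$, and that $W''(q)\ge\mu$ and $|\rho|\le b\mu/2$ outside $[-R,R]$. Since $\rho+\omega=\zeta\beta_R+(1-\zeta)\rho$, we obtain
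\begin{equation}\label{eq:pos}
\inf_\R\big(\rho+\omega+bW''(q)\big)>0 .
\end{equation}
The function
\[
p(r)=q'(r)\int_0^r\frac1{q'(s)^2}\Big(\int_s^\infty\omega q'\Big)ds
\]
solves $-p''+W''(q)p=\omega$. The inner integral has compact support, so $|p|+|p'|\le Cq'$. Hence $Q=q+\eps(p+b)$ satisfies \eqref{eq:Q}, and $Q'>0$ for small $\eps$. By Taylor expansion,
\[
\mathcal R(r):=\frac{Q(r)-Q(r-V\tau/\eps)}{\tau/\eps}-\kappa Q'(r)+\frac{W'(Q(r))-Q''(r)}\eps
\]
converges uniformly to the function in \eqref{eq:pos}. So eventually $\mathcal R>0$.

\medskip\noindent\framebox{\textbf{Sliding}}
Suppose the conclusion fails. Since $Q(+\infty)>1\ge u$, there is a least $s\ge0$ with $u\le Q((d+s)/\eps)$ in $\bar\Omega$, and equality holds at some $x_0\in\Omega$. The $C^2$ function $\varphi=\eps Q^{-1}(u)$ touches $d+s$ from below at $x_0$. So $|\nabla\varphi(x_0)|=1$ and $\Delta\varphi(x_0)\le\kappa$. With $r=\varphi(x_0)/\eps$ we also have $v(x_0)\le Q(r-V\tau/\eps)$. Multiplying \eqref{eq:EL} at $x_0$ by $\eps$ gives $0\ge\mathcal R(r)$, a contradiction.
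\end{proof}

\begin{lemma}\label{lem:tail}
Let $O'\Subset O$ be open subsets of $\T$. If $y^j\le\vartheta$ in $O$ for $1\le j\le k$, then
\[
y^k\le\Big(1+\frac{\mu\tau}{\eps^2}\Big)^{-k}\sup_Oy^0+C(O',O)\,\eps^2\qquad\text{in }O'.
\]
\end{lemma}

\begin{proof}
In $O$ we have $(y^j-y^{j-1})/\tau-\Delta y^j+\mu y^j/\eps^2\le0$. Let $\Theta\ge0$ be smooth, equal to $0$ in $O'$ and to $2$ outside a compact subset of $O$. The functions
\[
\Theta+\mu^{-1}\eps^2\|\Delta\Theta\|_\infty+(1+\mu\tau/\eps^2)^{-j}\sup_Oy^0
\]
satisfy the opposite inequality. The maximum principle and induction on $j$ give the claim.
\end{proof}

Note that $(1+\mu\tau/\eps^2)^{-k}\le\eps^2/(\mu k\tau)$. So after any fixed positive time the bound is $O(\eps^2)$.

\subsection{Consequences of minimality}

So far only \eqref{eq:EL} has been used. The next lemma is a version of the density estimate of Caffarelli and C\'ordoba \cite{CC}. Put $c_*=\vartheta/(2\max_{[-1,1]}|W'|)$.

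\begin{lemma}\label{lem:density}
There are $C>0$ and $\theta\in(0,1/2)$, depending only on $n$ and $W$, with the following property. Let $(v,u)$ be a step with $\tau\ge c_*\eps^2$, and let $\eps/\theta\le r\le L/4$. Then, for balls centred at any point $x_0$,
\begin{equation}\label{eq:L2}
\int_{B_r}(u-v)^2\le C\frac\tau\eps r^{n-1}+\int_{B_{2r}}(v+1)^2 .
\end{equation}
If in addition $u(x_0)+1>\vartheta$ and $\frac{\eps r}\tau\sup_{B_{2r}}(v+1)^2\le\theta$, then $\int_{B_r}(u+1)\ge\theta r^n$.
\end{lemma}

\begin{proof}
Rescale by $x\mapsto x_0+\eps x$. Now $u$ minimizes $\int e(u)+\frac{\eps^2}{2\tau}(u-v)^2$, where $e(u)=\frac12|\nabla u|^2+W(u)$. By \eqref{eq:EL} the function $\Delta u$ is bounded, so $|\nabla u|\le C$. Let $y=u+1$. For integers $R\ge1$ with $R+1\le2r/\eps$, put
\[
M(R)=\int_{B_R}\big(e(u)+y^2\big),\qquad\delta_R=M(R+1)-M(R)\le CR^{n-1}.
\]

Compare $u$ with $\tilde u=\zeta y-1$, where $\zeta=\min\{1,(|x|-R)^+\}$. We have $e(\tilde u)\le C(|\nabla y|^2+y^2)$ and $(\tilde u-v)^2\le(u-v)^2+(v+1)^2$, while $\tilde u=-1$ in $B_R$. Hence
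\begin{equation}\label{eq:cut}
\int_{B_{R+1}}e(u)+\frac{\eps^2}{2\tau}\int_{B_R}(u-v)^2\le C\delta_R+\frac{\eps^2}{2\tau}\int_{B_{R+1}}(v+1)^2 .
\end{equation}
The choice $R=\lceil r/\eps\rceil$ gives \eqref{eq:L2}.

Under the additional hypotheses, the right side of \eqref{eq:cut} is at most $CX$, where $X=\delta_R+\theta R^{n-1}$. Let $G=\int_{-1}^u\sqrt{2W}$, so that $G\le Cy^2$ and $|\nabla G|\le e(u)$. The Sobolev inequality for $(1-\zeta)G$ gives $|\{u>0\}\cap B_R|^{(n-1)/n}\le CX$. On $\{u\le0\}$ we have $y^2\le CW(u)$. Therefore $M(R)\le C(X+X^{n/(n-1)})$. The gradient bound and $y(0)>\vartheta$ give $M(R)\ge M(1)\ge c>0$. It follows that
\[
M(R+1)-M(R)\ge c_1M(R)^{(n-1)/n}-\theta R^{n-1},
\]
with $c_1>0$ independent of $\theta$.

Choose $c_2\in(0,c]$ with $c_1c_2^{(n-1)/n}\ge2^{n+1}c_2$, and require $\theta\le2^nc_2$. By induction, $M(R)\ge c_2R^n$. By \eqref{eq:cut}, $\int_{B_R}e(u)\le CR^{n-1}$. So $\int_{B_R}2y\ge\int_{B_R}y^2\ge c_2R^n/2$ for $R=\lfloor r/\eps\rfloor$, provided $\theta$ is small. Scaling back and decreasing $\theta$ completes the proof.
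\end{proof}

\begin{lemma}\label{lem:Gamma}
Let $\gamma>0$. Every sequence of steps $(v,u)$ has a subsequence along which $v\to v_\infty$ weakly$^*$ in $L^\infty$, $u\to u_A$ in $L^1$ and $\phi_\eps(u)\to c_0P(A)$. All limit points of the sets $\{u+1>\vartheta\}$ along this subsequence lie in $\spt A$. If $v_\infty=-1$ outside a closed set $S$, then $A\in\cM(S)$.
\end{lemma}

\begin{proof}
Comparison with the constant $-1$ gives $\phi_\eps(u)\le2|\T|\eps/\tau$, so a convergent subsequence exists. Expand the square in \eqref{eq:scheme} and drop the term $\int v^2$. The remaining terms $\int u^2$ and $\int uv$ pass to the limit along bounded $L^1$-convergent sequences. By $\Gamma$-convergence, the energies converge and $A$ minimizes $c_0P(F)-\gamma^{-1}\int u_Fv_\infty$. Equivalently, $A$ minimizes $P(F)-\Lambda\int_Fv_\infty$. If $v_\infty\le u_S$, this implies $A\in\cM(S)$. The statement on limit points follows from Lemma \ref{lem:density}, whose hypotheses hold eventually for each small fixed $r$.
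\end{proof}

\begin{lemma}[No jump onto a stable set]\label{lem:nojump}
Let $D$ be stable, $0<s<s'$ and $C_0>0$. Eventually, every step with $v+1\le C_0\eps$ in $D_{s'}$ satisfies $u+1\le\vartheta$ in $D_s$.
\end{lemma}

\begin{proof}
Otherwise there are, along a subsequence, such steps and points $x_i\in D_s$ with $u(x_i)+1>\vartheta$. After a further extraction, one of three cases occurs.

\emph{Case $\tau\le c_*\eps^2$.} Take $\Theta$ as in Lemma \ref{lem:tail} for $D_s\Subset D_{s'}$. The maximum of $u+1-\Theta$ exceeds $\vartheta$ and is attained in $D_{s'}$. At a maximum point, \eqref{eq:EL} gives $u+1\le C_0\eps+\tau\|\Delta\Theta\|_\infty+\vartheta/2$. This is eventually a contradiction.

\emph{Case $\gamma=0$ and $\tau\ge c_*\eps^2$.} Fix a small $r<(s'-s)/2$. By \eqref{eq:L2}, $\int_{B_r(x_i)}(u+1)\to0$. Since $\frac{\eps r}\tau(C_0\eps)^2\to0$, this contradicts the second part of Lemma \ref{lem:density}.

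\emph{Case $\gamma>0$.} Lemma \ref{lem:Gamma} gives $A\in\cM(\T\setminus D_{s'})$ with $\dist(\spt A,D)\le s$. Since $D\in\cM(D)$, this contradicts Lemma \ref{lem:strict}.
\end{proof}

\section{Passage to the limit}\label{sec:limit}

\subsection{Confinement by stable sets}

Lemma \ref{lem:nojump} loses a fixed distance in each step, so it cannot be iterated by itself. The barrier of Lemma \ref{lem:barrier} restores this loss up to $O(\tau)$.

\begin{proposition}\label{prop:confine}
For every $\delta>0$ there is $h_\delta>0$ with the following property. Let $D$ be stable, and consider discrete solutions with $\sup_{D_{6\delta}}y^0=o(\eps)$. Then, eventually, $y^k\le\vartheta$ in $D_{2\delta}$ for all $k$ with $k\tau\le h_\delta$.
\end{proposition}

\begin{proof}
We may assume $D\neq\emptyset$. Since $\kappa_\delta<\Lambda=\sup g_\gamma$, we can choose $V>0$ with $g_\gamma(V)>\kappa_\delta$. Put $h_\delta=\delta/V$. Let $Q$ and $b$ be given by Lemma \ref{lem:barrier} for $V$ and $\kappa_\delta$, and let $d^k=d_D-5\delta+Vk\tau$. We show that, eventually,
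\begin{equation}\label{eq:ind}
u^k<Q(d^k/\eps)\quad\text{in }\T,\qquad\text{whenever }k\tau\le h_\delta .
\end{equation}
By \eqref{eq:Q}, this inequality implies $y^k\le2b\eps$ in $D_{3\delta}$, and hence the proposition.

For $k=0$ it holds in $D_{6\delta}$ because $Q>-1+b\eps$. It holds outside $D_{6\delta}$ because $Q(\delta/\eps)>1$.

Suppose that \eqref{eq:ind} holds for all indices $j<k$. Then $y^j\le2b\eps$ in $D_{3\delta}$ for these $j$. Lemma \ref{lem:nojump} gives $y^k\le\vartheta$ in $D_{2\delta}$. Lemma \ref{lem:tail} now gives
\[
y^k\le\sup_{D_{6\delta}}y^0+C\eps^2<b\eps\qquad\text{on }\{d_D\le\delta\}.
\]
So \eqref{eq:ind} holds on this set. In $\Omega=\{d_D>\delta\}$ the function $d^k$ is a $\kappa_\delta$-barrier by Lemma \ref{lem:gain}, and \eqref{eq:ind} follows from Lemma \ref{lem:barrier}. In all these applications, the threshold for $i$ is independent of $k$.
\end{proof}

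\subsection{Limit sets are subflows}

The \emph{limit set} $K$ of a sequence of discrete solutions is the Kuratowski upper limit of the sets
\begin{equation}\label{eq:sets}
\{(x,k\tau):\ k\ge1,\ y^k(x)>\vartheta\}.
\end{equation}
That is, $K$ consists of all limits of points of these sets along subsequences. It is closed. By Lemma \ref{lem:tail}, applied in small cylinders,
\begin{equation}\label{eq:off}
\bar u=-1+O(\eps^2)\quad\text{locally uniformly in }\{t>0\}\setminus K .
\end{equation}

\begin{proposition}\label{prop:subflow}
The limit set of any sequence of discrete solutions is a subflow.
\end{proposition}

\begin{proof}
\framebox{\textbf{(F1)}}
Let $\gamma>0$ and $x\in K(t)$. Apply Lemma \ref{lem:Gamma} to steps realizing $(x,t)$. This gives $A_x\in\cM(\T)$ with $x\in\spt A_x\subset K(t)$. By Lemma \ref{lem:M}, the union of the sets $A_x$ over a countable dense subset of $K(t)$ belongs to $\cM(\T)$. Its support is $K(t)$, which is therefore stable.

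\medskip\noindent\framebox{\textbf{(F2)}}
Suppose the inequality fails for $\varphi$ at $(x_0,t_0)$. We may assume that the minimum is strict and equal to $0$. Let $d(\cdot,t)$ be the signed distance to $\{\varphi(\cdot,t)=0\}$, with the sign of $\varphi$. It is smooth near $(x_0,t_0)$, and at this point $\partial_td=\partial_t\varphi/|\nabla\varphi|$ and $\Delta d=\Div(\nabla\varphi/|\nabla\varphi|)$. So there are $V,\kappa$ with $g_\gamma(V)>\kappa$, and a cylinder $N=\bar B\times[t_0-\eta,t_0+\eta]\subset\{t>0\}$ centred at $(x_0,t_0)$, such that
\[
\partial_td\ge V\text{ and }\Delta d\le\kappa\text{ in }N,\qquad d>0\text{ on }K\cap N\setminus\{(x_0,t_0)\}.
\]

Let $\Sigma$ be the set of points of $N$ with $x\in\partial B$ or $t\le t_0-\eta/2$. Choose $s>0$ with $d>2s$ on $K\cap\Sigma$. We claim that eventually
\[
u^k(x)<Q\big((d(x,k\tau)-s)/\eps\big)\qquad\text{for }(x,k\tau)\in\Sigma .
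\]
Where $d\le2s$, this follows from \eqref{eq:off} and $Q>-1+b\eps$. Where $d>2s$, the right side exceeds $1$. By Lemma \ref{lem:barrier} and induction on $k$, the inequality extends to all $(x,k\tau)\in N$. Near $(x_0,t_0)$ we have $d-s<-s/2$, so eventually $y^k\le\vartheta$ there. This contradicts $(x_0,t_0)\in K$.

\medskip\noindent\framebox{\textbf{(F3)}}
Let $D$ be stable with $\dist(K(t),D)>7\delta$. For some $\eta>0$ we eventually have $y^k\le\vartheta$ in $D_{7\delta}$ whenever $k\ge1$ and $t\le k\tau\le t+\eta$. By Lemma \ref{lem:tail}, $y^{k_0}=O(\eps^2)$ in $D_{6\delta}$ for $k_0=\lfloor(t+\eta)/\tau\rfloor$. Proposition \ref{prop:confine}, started at $k_0$, shows that $K(t')\cap D=\emptyset$ for $t\le t'\le t+h_\delta$.

For a general stable $D$, apply this to the translates $D+z$ with $|z|<\dist(K(t),D)-7\delta$. We obtain $\dist(K(t'),D)\ge\dist(K(t),D)-7\delta$.
\end{proof}

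We say that a sequence of discrete solutions \emph{starts in} the closed set $S$ if $y^0=o(\eps)$ locally uniformly in $\T\setminus S$.

\begin{proposition}\label{prop:start}
Let $K$ be the limit set of a sequence starting in $S$. Then $K\cap\tilde K=\emptyset$ in each of the following cases:
\begin{itemize}
\item[\rm(a)] $\tilde K$ is a subflow with $\tilde K(0)\cap S=\emptyset$;
\item[\rm(b)] $\tilde K$ is the limit set of a second sequence, which starts in a closed set $\tilde S$ disjoint from $S$. This sequence may have other parameters $(\tau_i,\eps_i)$ with the same $\gamma$, and its potential may be $W$ or $W(-\,\cdot)$.
\end{itemize}
If $\gamma=0$, then also $K(0)\subset S$.
\end{proposition}

\begin{proof}
For $\gamma=0$ put $S^1=S$. For $\gamma>0$ let $S^1$ be the Kuratowski upper limit of the sets $\{y^1>\vartheta\}$. As in the proof of (F1), $S^1$ is then the support of a set in $\cM(S)$. In both cases $S^1$ is stable. We claim that
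\begin{equation}\label{eq:claim}
D\text{ stable},\quad D\cap S^1=\emptyset\qquad\Longrightarrow\qquad D\cap K(0)=\emptyset .
\end{equation}

For $\gamma=0$ this is Proposition \ref{prop:confine}, and taking points for $D$ gives $K(0)\subset S$. For $\gamma>0$, choose $\delta$ such that eventually $y^1\le\vartheta$ in $D_{9\delta}$. Lemma \ref{lem:tail} gives $y^1=O(\eps)$ in $D_{8\delta}$. Lemma \ref{lem:nojump} gives $y^2\le\vartheta$ in $D_{7\delta}$, and Lemma \ref{lem:tail} then gives $y^2=O(\eps^2)$ in $D_{6\delta}$. Proposition \ref{prop:confine}, started at $k=2$, proves \eqref{eq:claim}.

In case (a), the stable set $\tilde K(0)$ is disjoint from $S^1$; for $\gamma>0$ this is Lemma \ref{lem:strict}. By \eqref{eq:claim} it is disjoint from $K(0)$.

In case (b), $S^1\cap\tilde S^1=\emptyset$ for the same reason. So \eqref{eq:claim} gives $K(0)\cap\tilde S^1=\emptyset$. Since $K(0)$ is stable, \eqref{eq:claim} for the second sequence gives $K(0)\cap\tilde K(0)=\emptyset$.

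In both cases Theorem \ref{thm:avoid} concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
\framebox{\textbf{Uniqueness}}
Let $U$ and $\tilde U$ be $\gamma$-flows with the same initial values. For $a<b$, the subflows $\{U\ge b\}$ and $\{\tilde U\le a\}$ are disjoint by Theorem \ref{thm:avoid}. So $U\le\tilde U$, and equality follows by symmetry.

\medskip\noindent\framebox{\textbf{Existence}}
Fix one sequence $(\tau,\eps)\to0$ with $\tau/\eps\to\gamma$. For rational $a$, let $(u_a^k)$ be discrete solutions with
\begin{equation}\label{eq:special}
u_a^0=\min\{1,\ \eps^{-1}d_{\{f\le a\}}-1\}.
\end{equation}
Then $u_a$ starts in $\{f\ge a\}$ and $-u_a$ starts in $\{f\le a\}$. Kuratowski convergence of subsets of $\T\times[0,\infty)$ is compact and metrizable on the closed sets. After passing to a subsequence, the sets \eqref{eq:sets} for $u_a$ and for $-u_a$ therefore converge for all rational $a$. Call their limits $K_a^+$ and $K_a^-$.

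Clearly $K_a^+\cup K_a^-=\T\times[0,\infty)$. By Proposition \ref{prop:start}(b), $K_b^+\cap K_a^-=\emptyset$ for $a<b$. Moreover $K_a^+$ is empty for $a>\max f$, and $K_a^-$ is empty for $a<\min f$. So $K_a^+$ decreases in $a$, $K_a^-$ increases in $a$, and
\[
U(z):=\sup\{a:z\in K_a^+\}=\inf\{a:z\in K_a^-\}
\]
is well defined and bounded. For every real $a$,
\[
\{U\ge a\}=\bigcap_{b<a}K_b^+,\qquad\{U\le a\}=\bigcap_{b>a}K_b^- .
\]
These sets are closed, so $U$ is continuous. A monotone intersection is a Kuratowski limit. Each of these sets is therefore the limit set of a diagonal sequence of discrete solutions, and is a subflow by Proposition \ref{prop:subflow}. Thus $U$ is a $\gamma$-flow.

\medskip\noindent\framebox{\textbf{Initial values}}
Let $w=U(\cdot,0)$. If $\gamma=0$, then $K_a^+(0)\subset\{f\ge a\}$ and $K_a^-(0)\subset\{f\le a\}$, so $w=f$.

Let $\gamma>0$. By Lemma \ref{lem:Gamma}, a further subsequence has $u_b^1\to u_{A_b}$ for all rational $b$, where $A_b\in\cM(\{f\ge b\})$ and $\T\setminus A_b\in\cM(\{f\le b\})$. Since $\spt A_b\subset K_b^+(0)$ and $\spt(\T\setminus A_b)\subset K_b^-(0)$, we have $\{w>b\}\subset A_b\subset\{w\ge b\}$ up to null sets.

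For real $a$, let $A$ be any minimizer of
\[
I_a(F)=P(F)+\Lambda|F\triangle\{f>a\}| .
\]
Then $A\in\cM(\{f\ge a\})$ and $\T\setminus A\in\cM(\{f\le a\})$. Lemma \ref{lem:strict} gives $A_b\subset A\subset A_{b'}$ for rational $b'<a<b$. Hence $\{w>a\}\subset A\subset\{w\ge a\}$ up to null sets. So $\{w>a\}$ is the unique minimizer of $I_a$ for all but countably many $a$. By the coarea formula,
\[
|D\tilde w|(\T)+\Lambda\|\tilde w-f\|_{L^1}=\int_\R I_a(\{\tilde w>a\})\,da\qquad\text{for every }\tilde w\in L^1(\T).
\]
Thus $w$ is the unique minimizer of the left side. This proves (i), with $U_\gamma=U$.

\medskip\noindent\framebox{\textbf{Convergence}}
Let $K$ be the limit set of any sequence starting in $\{f\ge a\}$. By Proposition \ref{prop:start}(b), $K$ is disjoint from $K_b^-$ for all rational $b<a$. Hence
\begin{equation}\label{eq:incl}
K\subset\{U_\gamma\ge a\}.
\end{equation}
Together with \eqref{eq:off} and reflection, this proves (ii).

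\medskip\noindent\framebox{\textbf{The case $\tau/\eps\to\infty$}}
Comparison with the constant $-1$ in \eqref{eq:scheme} gives, for all $k\ge1$,
\[
\phi_\eps(u^k)\le2|\T|\eps/\tau\to0,\qquad\|u^k-u^{k-1}\|_{L^2}\le\|u^{k-1}+1\|_{L^2}.
\]
By the first inequality and the Modica--Mortola theorem, $u^k$ is close in $L^2$ to $1$ or to $-1$, uniformly in $k\ge1$. If $u^0\to u_E$ with $|E|<|\T\setminus E|$, the second inequality excludes the constant $1$ for $k=1$. It then excludes it for all $k$ by induction. This proves (iii).
\end{proof}

\section{Consequences and an example}\label{sec:cons}

\begin{corollary}[The sharp time step]\label{cor:sharp}
Let $E(t)\subset\T$, $0\le t\le T$, be a smooth mean curvature flow which is not stationary. Let $f$ be the signed distance to $\partial E(0)$, positive inside, and let $u^0=q(f/\eps)$. As $\tau,\eps\to0$, the discrete solutions converge to $u_{E(t)}$, locally uniformly away from the interface for $0<t<T$, if and only if $\tau/\eps\to0$.
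\end{corollary}

\begin{proof}
The level set flow agrees with a smooth flow as long as the latter exists \cite{ES}. So sufficiency follows from Theorem \ref{thm:main}(ii).

Conversely, suppose that convergence holds and that $\tau/\eps\to\gamma>0$ along a subsequence. Part (iii) of the theorem excludes $\gamma=\infty$. For $0<t<T$, the limit sets of $u$ and $-u$ have the closures of $E(t)$ and of its complement as slices. Testing (F2) with the signed distance gives $g_\gamma(V)\le-H$ and $g_\gamma(-V)\le H$. So $g_\gamma(V)=-H=V$, which forces $V\equiv0$.
\end{proof}

\begin{proposition}\label{prop:props}
\begin{itemize}
\item[\rm(a)] The function $(\gamma,x,t)\mapsto U_\gamma(x,t)$ is continuous on $[0,\infty)\times\T\times[0,\infty)$. In particular, $U_\gamma$ converges locally uniformly to the level set mean curvature flow as $\gamma\to0$.
\item[\rm(b)] Let $\gamma>0$. For all $a$ and $t$, the set $E=\{U_\gamma(\cdot,t)>a\}$ satisfies \eqref{eq:almost}. After a modification on a null set, its boundary is a $C^{1,\alpha}$ hypersurface, for every $\alpha<1/2$, outside a closed set of dimension at most $n-8$. This singular set is empty if $n\le7$.
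\item[\rm(c)] In Theorem \ref{thm:main}{\rm(ii)}, let $\gamma>0$, $t>0$ and $|\{U_\gamma(\cdot,t)=a\}|=0$. Then $\phi_\eps(\bar u(\cdot,t))\to c_0P(\{U_\gamma(\cdot,t)>a\})$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Suppose that $\gamma_j\to\gamma$, $z_j\to z$ and $U_{\gamma_j}(z_j)>a>U_\gamma(z)$. By Theorem \ref{thm:main}(ii), for each $j$ there is a discrete solution with datum \eqref{eq:special} and with
\[
\tau_j+\eps_j+|\tau_j/\eps_j-\gamma_j|\le1/j,
\]
whose set \eqref{eq:sets} has distance at most $1/j$ from $z_j$. The limit set of this sequence contains $z$, contrary to \eqref{eq:incl}. Reflection gives the opposite semicontinuity.

(b) If $\{U_\gamma(\cdot,t)=a\}$ is null, (F1) gives
\[
P(E)\le P(E\cap F)+\Lambda|E\setminus F|,\qquad P(E)\le P(E\cup F)+\Lambda|F\setminus E| .
\]
Adding these and using submodularity yields \eqref{eq:almost}. For the remaining levels, approximate $a$ from above and use lower semicontinuity. The regularity statement holds for every set satisfying \eqref{eq:almost}; see \cite[Theorems 21.8 and 28.1]{Ma}.

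(c) This follows from Theorem \ref{thm:main}(ii) and Lemma \ref{lem:Gamma}.
\end{proof}

\begin{example}[A ball]
\upshape
Let $\gamma>0$ and $n/\Lambda<R_0<L/2-1/\Lambda$. Let $R$ solve
\[
g_\gamma(\dot R)=-\frac{n-1}R,\qquad R(0)=R_0,
\]
until the time $T_*$ at which $R=n/\Lambda$. The speed is bounded on $[0,T_*]$. Let $K(t)=\bar B_{R(t)}$ for $t\le T_*$ and $K(t)=\emptyset$ afterwards. Let $K'(t)=\T\setminus B_{R(t)}$ for $t<T_*$ and $K'(t)=\T$ afterwards. We check that $K$ and $K'$ are subflows.

For (F1), apply the divergence theorem to the field $x/R$ inside the ball, whose divergence is at most $\Lambda$. Outside the ball use $(1-\Lambda(|x|-R))^+x/|x|$, whose divergence is at least $-\Lambda$. Condition (F2) follows from the equation for $R$.

Condition (F3) needs an argument only for the jump of $K'$. Let $D\ne\emptyset$ be stable, with $\rho=\dist(K'(t),D)>0$ and $t<T_*$. Then $D\subset\bar B_{R(t)-\rho}$, and the isoperimetric inequality gives
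\[
\frac{n|D|}{R(t)-\rho}\le P(D)\le\Lambda|D| .
\]
So $\rho\le R(t)-R(T_*)\le C(T_*-t)$, which proves (F3).

Now apply Proposition \ref{prop:start}(a) with initial radii slightly larger and slightly smaller than $R_0$. The scheme started from $B_{R_0}$ converges to $B_{R(t)}$ for $t<T_*$, and to the empty set for $t>T_*$. In particular, different values of $\gamma$ give different motions.
\end{example}

\section{Some final remarks}

The scheme \eqref{eq:scheme} can also be read as a minimizing movement scheme for the fixed $L^2$ distance, as in \cite{Fl}, with step $\tau'=\tau/\eps$. In that reading, Theorem \ref{thm:main} says that every choice $\eps=\eps(\tau')\to0$ with $\tau'\to0$ leads to mean curvature flow on the long time scale $1/\eps$. The critical motion arises when $\tau'$ is kept fixed.

Formally, the critical motion is still a gradient flow of the perimeter. Indeed, $g_\gamma$ is the derivative of the convex dissipation potential
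\[
V\mapsto\frac1{2c_0\gamma^2}\int_\R|q(r)-q(r-\gamma V)|^2\,dr,
\]
which is quadratic near $0$ and grows like $\Lambda|V|$. We have not proved an energy-dissipation identity for it.

Our arguments rely on exact minimizers, so they do not cover the relaxed scheme of \cite{Fl}. As for the Allen--Cahn equation itself \cite{ESS}, they make no assertion inside a level set $\{U_\gamma=a\}$ which fattens.

\begin{thebibliography}{99}\small
\bibitem{ABZ} N. Ansini, A. Braides and J. Zimmer, \emph{Minimising movements for oscillating energies: the critical regime}, Proc. Roy. Soc. Edinburgh Sect. A 149 (2019); arXiv:1605.01885.
\bibitem{BSS} G. Barles, H. M. Soner and P. E. Souganidis, \emph{Front propagation and phase field theory}, SIAM J. Control Optim. 31 (1993), 439--469.
\bibitem{BS} G. Barles and P. E. Souganidis, \emph{A new approach to front propagation problems: theory and applications}, Arch. Ration. Mech. Anal. 141 (1998), 237--296.
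\bibitem{Br} A. Braides, \emph{Local Minimization, Variational Evolution and $\Gamma$-Convergence}, Lecture Notes in Math. 2094, Springer, 2014.
\bibitem{BCGS} A. Braides, M. Colombo, M. Gobbino and M. Solci, \emph{Minimizing movements along a sequence of functionals and curves of maximal slope}, C. R. Math. Acad. Sci. Paris 354 (2016), 685--689.
\bibitem{BGN} A. Braides, M. S. Gelli and M. Novaga, \emph{Motion and pinning of discrete interfaces}, Arch. Ration. Mech. Anal. 195 (2010), 469--498.
\bibitem{CC} L. A. Caffarelli and A. C\'ordoba, \emph{Uniform convergence of a singular perturbation problem}, Comm. Pure Appl. Math. 48 (1995), 1--12.
\bibitem{CE} T. F. Chan and S. Esedo\u{g}lu, \emph{Aspects of total variation regularized $L^1$ function approximation}, SIAM J. Appl. Math. 65 (2005), 1817--1837.
\bibitem{CGG} Y.-G. Chen, Y. Giga and S. Goto, \emph{Uniqueness and existence of viscosity solutions of generalized mean curvature flow equations}, J. Differential Geom. 33 (1991), 749--786.
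\bibitem{CLPW} X. Cheng, D. Li, K. Promislow and B. Wetton, \emph{Asymptotic behaviour of time stepping methods for phase field models}, J. Sci. Comput. 86 (2021).
\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.
\bibitem{DG} E. De Giorgi, \emph{New problems on minimizing movements}, in Boundary Value Problems for PDE and Applications, Masson, 1993, 81--98.
\bibitem{ESS} L. C. Evans, H. M. Soner and P. E. Souganidis, \emph{Phase transitions and generalized motion by mean curvature}, Comm. Pure Appl. Math. 45 (1992), 1097--1123.
\bibitem{ES} L. C. Evans and J. Spruck, \emph{Motion of level sets by mean curvature. I}, J. Differential Geom. 33 (1991), 635--681.
\bibitem{FP} X. Feng and A. Prohl, \emph{Numerical analysis of the Allen--Cahn equation and approximation for mean curvature flows}, Numer. Math. 94 (2003), 33--65.
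\bibitem{Fl} F. Flei{\ss}ner, \emph{$\Gamma$-convergence and relaxations for gradient flows in metric spaces: a minimizing movement approach}, arXiv:1603.02822.
\bibitem{Il} T. Ilmanen, \emph{Convergence of the Allen--Cahn equation to Brakke's motion by mean curvature}, J. Differential Geom. 38 (1993), 417--461.
\bibitem{Ma} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.
\bibitem{Mo} L. Modica, \emph{The gradient theory of phase transitions and the minimal interface criterion}, Arch. Ration. Mech. Anal. 98 (1987), 123--142.
\bibitem{MM} L. Modica and S. Mortola, \emph{Un esempio di $\Gamma^-$-convergenza}, Boll. Un. Mat. Ital. B 14 (1977), 285--299.
\bibitem{NV} R. H. Nochetto and C. Verdi, \emph{Convergence past singularities for a fully discrete approximation of curvature-driven interfaces}, SIAM J. Numer. Anal. 34 (1997), 490--512.
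\bibitem{SS} E. Sandier and S. Serfaty, \emph{Gamma-convergence of gradient flows with applications to Ginzburg--Landau}, Comm. Pure Appl. Math. 57 (2004), 1627--1672.
\bibitem{XLWB} J. Xu, Y. Li, S. Wu and A. Bousquet, \emph{On the stability and accuracy of partially and fully implicit schemes for phase field modeling}, Comput. Methods Appl. Mech. Engrg. 345 (2019), 826--853.
\end{thebibliography}

\end{document}
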